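\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RL}{\mathbb{R}_+^L}
\newcommand{\Cz}{\mathbb{C}_0}
\newcommand{\cW}{\boldsymbol{\mathcal{W}}}
\newcommand{\cD}{\boldsymbol{\mathcal{D}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\MRV}{\mathrm{MRV}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\pto}{\xrightarrow{p}}

\title{Multivariate Extremes in Multilayer Inhomogeneous Random Graphs
from a Single Moment Bound}
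\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the theorems of Cirkovic, Wang and Cline
on multilayer inhomogeneous random graphs. Their main theorem states that the
asymptotic degree distribution inherits the multivariate regular variation of the
weights, and also their hidden regular variation when the hidden tail index is
less than twice the primary one. We derive it in full from one fact: degree minus
weight has finite moments of all orders below twice the tail index. The same
bound, together with a deterministic count of hubs, gives their limit theorem for
the tail empirical measure and reduces Hill estimation to the iid case. No
coupling is needed, and all layer types and tail indices are treated at once. The
argument shows exactly when the Hill estimator is consistent. Polynomial growth
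of the connection functions suffices, while an example shows that consistency can
fail without a growth condition. Additionally, for the standard connection
functions, we remove the restriction on the number of order statistics.
\end{abstract}

\section{Introduction}

Heavy-tailed degrees are observed in many large networks \cite{voitalov}, and
inhomogeneous random graphs offer a simple explanation for them
\cite{BJR, BDM, CL, NR}. Every node carries a latent weight, its degree fluctuates
around that weight, and a power law in the weights reappears in the degrees. When
a network records several kinds of edges, weights and degrees become vectors. One
then asks whether the degrees also retain the way in which large weights occur
together across layers.

Cirkovic, Wang and Cline \cite{CWC} answer this question for the multilayer
inhomogeneous random graph (MIRG). Their main theorem, Theorem 2.4 of \cite{CWC},
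transfers multivariate regular variation (MRV) and hidden regular variation (HRV)
from the weights to the asymptotic degree distribution. Their Theorems 3.1 and 3.2
concern the tail empirical measure and the Hill estimator of the observed degrees.
The proofs pass through thirteen lemmas. They involve a coupling of Bernoulli and
Poisson layers, asymptotics for the ratio of a maximum to a sum, and separate
treatments of tail indices below, at and above $2$.

We replace these arguments by two observations. First, a degree deviates from its
conditional mean by roughly the square root of that mean. If the weights have tail
index $\alpha$, the deviation therefore has finite moments of every order below
$2\alpha$. Markov's inequality and one pointwise bound on test functions then
prove the whole of the main theorem, in Sections \ref{sec:moment} and
\ref{sec:rvproof}. Second, the conditional mean degree is close to the weight
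except at a few hubs, and the number of hubs is bounded deterministically in terms
of the largest weight. Away from the hubs, the Hill estimators of the degrees and
of the weights may be compared node by node, with no need to match their order
statistics.

The comparison also corrects and extends the result on Hill estimation. As
stated, Theorem 3.2 of \cite{CWC} allows the connection function of a multigraph
layer to grow arbitrarily fast, and in that generality it is false. We prove that
its conclusion holds exactly when the hubs contribute negligibly to the estimator,
which is the case for every connection function used in \cite{CWC}. For those
functions we also show that the lower bound imposed there on the number of order
statistics is unnecessary. Statements and numbering from \cite{CWC} refer to its
arXiv version.

Several ingredients come from earlier work. Bhattacharjee and Schulte \cite{BS}
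compare degrees with weights through conditional moments in the single-layer case.
Our Lemma \ref{lem:moment} is a form of their condition (A4), obtained by the
usual Chernoff calculation. The Markov estimate \eqref{eq:negligible} already
appears in \cite{CWC}, as one of several error terms; our point is that it
suffices by itself. The step from that estimate to regular variation is the
asymptotic equivalence principle of Rhee, Blanchet and Zwart \cite{RBZ}, which we
prove directly in the form needed. Wang and Yang \cite[Theorem 2]{WY} obtain the
MRV half of the main theorem with an added random scaling. Their statement does
not cover HRV, and we have not seen the supplement containing its proof. For tail
estimation, \cite{CWC2} aligns the largest degrees with the largest weights to
prove asymptotic normality, and \cite{Wang} compares the two without alignment in
the Norros-Reittu graph. The stability of the Hill estimator under approximation
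errors is studied in general in \cite{Pere}.

Section \ref{sec:model} recalls the MIRG. The main theorem is stated in Section
\ref{sec:rv}, and the results on tail index estimation in Section \ref{sec:hill}.
Section \ref{sec:conc} contains closing remarks. All theorems are proved in
Section \ref{sec:proofs}, which uses no result from \cite{CWC}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\log_+x=\log\max(x,1)$. Vectors are set in
boldface, $\|\cdot\|$ is a fixed $\ell_p$ norm with $p\geq1$, and $d$ is the
associated distance. Order statistics are decreasing, so that $R_{(1)}$ is the
largest. The class of regularly varying functions with index $\rho$ is
$\RV_\rho$. The symbols $o_P$ and $O_P$ have their usual meaning as $n\to\infty$,
and an event holds with high probability if its probability tends to $1$.

\subsection{The multilayer model}\label{sec:model}

In this section we recall the model of \cite{CWC}. It has $n$ nodes and $L$
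layers, the latter divided into multigraph layers $\mathcal{L}_1$ and single-edge
layers $\mathcal{L}_2$. The nodes carry iid weight vectors
$\mathbf{W}_i=(W_{i1},\dots,W_{iL})$. The entries are continuously distributed in
\cite{CWC}; we need only that they are positive. Put
\[
T_l=\sum_{i=1}^nW_{il},\qquad M_l=\max_{i\in[n]}W_{il}.
\]
Given the weights, the edge counts $A_{ijl}=A_{jil}$, for $i\leq j$ and
$l\in[L]$, are independent with means $g_l(W_{il}W_{jl}/T_l)$. They are Poisson
for $l\in\mathcal{L}_1$, and Bernoulli for $l\in\mathcal{L}_2$, where $g_l\leq1$.
The connection functions $g_l\geq0$ obey the following condition.
\begin{itemize}
\item[\textbf{(C1)}] There are $c_l>0$ and $\gamma>0$ with
$g_l(x)=c_lx+O(x^{1+\gamma})$ as $x\downarrow0$, for every $l\in[L]$.
\end{itemize}
We use only the consequence that $g_l(x)/x\to c_l$. The choices $x$, $\min(x,1)$
and $x/(1+x)$ give the Norros-Reittu, Chung-Lu and generalized random graphs
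\cite{NR, CL, BDM}.

The degree vector $\mathbf{D}_i$ has entries $D_{il}=\sum_{j=1}^nA_{ijl}$, and we
suppress its dependence on $n$. The scaled weight vector $\cW_i$ has entries
$\mathcal{W}_{il}=c_lW_{il}$. Finally, let $\cD_1$ have independent Poisson
entries with mean vector $\cW_1$, conditionally on $\cW_1$. Its law is called the
asymptotic degree distribution, because it is the weak limit of $\mathbf{D}_1$
when the weights have finite mean \cite[Lemma 1.1]{CWC}. This convergence explains
the name and plays no part in our proofs.

\section{Regular variation of the degrees}\label{sec:rv}

\subsection{Preliminaries on regular variation}

Let $\Cz\subset\RL$ be a closed cone. A test function is a bounded continuous
$f:\RL\to[0,\infty)$ that vanishes within some positive distance of $\Cz$.

\begin{definition}
Let $b\in\RV_{1/\alpha}$, and let $\nu$ be a Borel measure on $\RL\setminus\Cz$
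that is finite on sets bounded away from $\Cz$. For a random vector $\mathbf{Z}$
in $\RL$, we write $\mathbf{Z}\in\MRV(\alpha,b,\nu,\RL\setminus\Cz)$ if, for every
test function $f$,
\begin{equation}\label{eq:mrv}
t\,\E f(\mathbf{Z}/b(t))\to\int f\,d\nu,\qquad\text{as }t\to\infty.
\end{equation}
\end{definition}

Ordinary MRV is the case $\Cz=\{\mathbf{0}\}$. One speaks of HRV when
\eqref{eq:mrv} holds in addition for a larger cone, on a smaller scale. By the
portmanteau theorem \cite[Theorem 2.1]{LRR}, it is enough to verify
\eqref{eq:mrv} for uniformly continuous test functions. By the same theorem,
\eqref{eq:mrv} implies
$\limsup_t t\,\Prob(\mathbf{Z}/b(t)\in F)\leq\nu(F)<\infty$ for every closed set
$F$ bounded away from $\Cz$.

We will also use the standard fact that
$\mathbf{Z}\in\MRV(\alpha,b,\nu,\RL\setminus\{\mathbf{0}\})$ implies
\begin{equation}\label{eq:moments}
\E\|\mathbf{Z}\|^r<\infty,\qquad 0<r<\alpha.
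\end{equation}
Indeed, $t\,\Prob(\|\mathbf{Z}\|\geq b(t))$ remains bounded, and
$b(t)\leq t^{1/q}$ eventually for any $q\in(r,\alpha)$. Hence
$\Prob(\|\mathbf{Z}\|\geq x)=O(x^{-q})$.

\subsection{MRV and HRV of the asymptotic degree distribution}

We now state the main theorem, which is Theorem 2.4 of \cite{CWC}. It concerns
only the pair $(\cW_1,\cD_1)$, and $\cW_1$ may be any random vector in $\RL$.

\begin{theorem}\label{thm:rv}
Let $0<\alpha\leq\alpha_0<2\alpha$, and suppose that
$\cW_1\in\MRV(\alpha,b,\nu,\RL\setminus\{\mathbf{0}\})$.
\begin{itemize}
\item[(a)] Then $\cD_1\in\MRV(\alpha,b,\nu,\RL\setminus\{\mathbf{0}\})$.
\item[(b)] If also $\cW_1\in\MRV(\alpha_0,b_0,\nu_0,\RL\setminus\Cz)$ for a closed
cone $\Cz$, then $\cD_1\in\MRV(\alpha_0,b_0,\nu_0,\RL\setminus\Cz)$.
\end{itemize}
\end{theorem}

The further hypothesis $b(t)/b_0(t)\to\infty$ of \cite{CWC} is not needed, and
without it part (a) becomes a special case of part (b). The bound
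$\alpha_0<2\alpha$ enters at one point, where we choose a moment order strictly
between the two numbers. Theorem \ref{thm:rv} is proved in Section
\ref{sec:rvproof}.

\section{Tail index estimation}\label{sec:hill}

\subsection{Preliminaries on the Hill estimator}

Throughout this section the weights satisfy the following condition.
\begin{itemize}
\item[\textbf{(C2)}] $\cW_1\in\MRV(\alpha,b,\nu,\RL\setminus\{\mathbf{0}\})$ with
$\alpha>1$ and $\nu\neq0$.
\end{itemize}
Set $R_i=\|\mathbf{D}_i\|$ and $R_i^\star=\|\cW_i\|$. The tail of $R_1^\star$ is
regularly varying with index $-\alpha$, and we normalize $b\in\RV_{1/\alpha}$ by
taking $b(t)$ to be the $1-1/t$ quantile of $R_1^\star$. Let $k=k_n$ be an
intermediate sequence, meaning that $k\to\infty$ and $k/n\to0$, and put
$b_n=b(n/k)$. The tail empirical measure and the Hill estimator \cite{Hill} of the
degrees are
\begin{equation}\label{eq:defs}
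\nu_n(\cdot)=\frac1k\sum_{i=1}^n1_{\{R_i/b_n\in\,\cdot\,\}},\qquad
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{R_{(i)}}{R_{(k+1)}}
=\frac1k\sum_{i=1}^n\log_+\frac{R_i}{R_{(k+1)}}.
\end{equation}
The value assigned to $H_{k,n}$ when $R_{(k+1)}=0$ is immaterial, as we will see
that this event has vanishing probability. Define $\nu_n^\star$ and
$H_{k,n}^\star$ in the same way from the iid variables $R_i^\star$. The classical
theory for iid samples with a regularly varying tail (\cite{Mason}, or
\cite[Theorems 4.1 and 4.2]{Resnick}) gives, for every intermediate sequence,
\begin{equation}\label{eq:iid}
\nu_n^\star(y,\infty]\pto y^{-\alpha}\quad\text{for all }y>0,\qquad
H_{k,n}^\star\pto1/\alpha.
\end{equation}

Let $\nu_\alpha(y,\infty]=y^{-\alpha}$, and let $M_+((0,\infty])$ be the space of
Radon measures on $(0,\infty]$ with the vague topology. To prove
$\nu_n\Rightarrow\nu_\alpha$ in this space, it is enough to show that
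$\nu_n(y,\infty]\pto y^{-\alpha}$ for each $y>0$. The reason is that a continuous
function vanishing on $(0,y_0]$ is a uniform limit of linear combinations of
indicators of intervals $(y,\infty]$ with $y\geq y_0$.

\subsection{Hill estimation from the degrees}

The last condition of \cite{CWC} bounds $k$ from below.
\begin{itemize}
\item[\textbf{(C3)}] $n^{1/\alpha}/k=O(n^{-\kappa})$ for some
$\kappa\in(0,1-1/\alpha)$.
\end{itemize}
The next result is Theorem 3.1 of \cite{CWC}. It is proved in Section
\ref{sec:tailproof}.

\begin{theorem}\label{thm:tail}
Assume (C1) and (C2), and let $k$ be an intermediate sequence satisfying (C3).
Then $\nu_n\Rightarrow\nu_\alpha$ in $M_+((0,\infty])$.
\end{theorem}

For the Hill estimator, define the set of hubs and their contribution to
\eqref{eq:defs} by
\begin{equation}\label{eq:hubs}
B=\Big\{i\in[n]:\frac{W_{il}M_l}{T_l}>\frac1{\log n}\text{ for some }l\Big\},
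\qquad
\Lambda_n=\frac1k\sum_{i\in B}\log_+\frac{R_i}{R_{(k+1)}}.
\end{equation}

\begin{theorem}\label{thm:hill}
Under the assumptions of Theorem \ref{thm:tail},
\begin{equation}\label{eq:expansion}
H_{k,n}=1/\alpha+\Lambda_n+o_P(1).
\end{equation}
Thus $H_{k,n}\pto1/\alpha$ if and only if $\Lambda_n\pto0$. This holds whenever
there are constants $K,m>0$ with $g_l(x)\leq K(1+x)^m$ for all $x>0$ and
$l\in\mathcal{L}_1$.
\end{theorem}

Theorem \ref{thm:hill} is proved in Section \ref{sec:hillproof}. Theorem 3.2 of
\cite{CWC} asserts consistency with no growth condition. The last step of its
proof takes a limit under an integral over an unbounded range, and the following
example shows that this step cannot be justified in general.

\begin{example}
Take one multigraph layer with $g_1(x)=x\exp(x^4)$, let
$\Prob(W_{11}>x)=x^{-3/2}$ for $x\geq1$, and let $k=\lfloor n^{3/4}\rfloor$. Then
(C1)--(C3) hold with $\alpha=3/2$. With high probability $M_1\geq n^{0.65}$ and
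$T_1\leq4n$, so the number of loops at the heaviest node is conditionally Poisson
with mean $g_1(M_1^2/T_1)\geq\exp(n^{1.2}/256)$. By Chebyshev's inequality,
$\log R_{(1)}\geq n$ with high probability. On the other hand, Theorem
\ref{thm:tail} gives $\log R_{(k+1)}=O_P(\log n)$; see \eqref{eq:order}. Therefore
$H_{k,n}\geq k^{-1}\log(R_{(1)}/R_{(k+1)})\pto\infty$.
\end{example}

For the usual connection functions, our argument also dispenses with (C3).

\begin{theorem}\label{thm:free}
Assume (C1) and (C2). Suppose that $\alpha>2$, or that
$\sup_{x>0}g_l(x)/x<\infty$ for every $l\in\mathcal{L}_1$. Then
$\nu_n\Rightarrow\nu_\alpha$ and $H_{k,n}\pto1/\alpha$ for every intermediate
sequence $k$.
\end{theorem}

Theorem \ref{thm:free} is proved in Section \ref{sec:freeproof}. For the Chung-Lu
graph, it extends the consistency theorem of \cite{BS} from $\alpha>2$ to
$\alpha>1$. It also covers the model simulated in Section 4.2 of \cite{CWC}, so
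the bias reported there for $\alpha>1$ does not reflect a failure of consistency.

\section{Conclusion}\label{sec:conc}

In this paper we have traced the extremal behavior of the MIRG to a single
estimate: the fluctuation of a degree has a finite moment of higher order than the
tail index under study. Regular variation off any closed cone survives such a
perturbation, and so does consistency of the Hill estimator. The graph structure
matters only through the conditional mean degrees. Our proofs give no rate of
convergence, and in particular they do not address asymptotic normality. The
results of Section \ref{sec:hill} also rely on $\alpha>1$, and we leave
$\alpha\leq1$ aside.

\section{Proofs}\label{sec:proofs}

\subsection{A moment bound}\label{sec:moment}

The following lemma treats Poisson and Bernoulli layers together.

\begin{lemma}\label{lem:moment}
Let each entry of $\mathbf{X}=(X_1,\dots,X_L)$ be a finite sum of independent
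Poisson or Bernoulli variables, and let $\blam=\E\mathbf{X}$. For every $s>0$
there is a constant $C$, depending only on $s$ and $L$, such that
\[
\E\|\mathbf{X}-\blam\|^s\leq C(1+\|\blam\|)^{s/2}.
\]
\end{lemma}

\begin{proof}
A Poisson or Bernoulli variable $Y$ satisfies
$\E e^{\theta Y}\leq\exp\{(e^\theta-1)\E Y\}$ for all real $\theta$. Put
$\sigma=(1+\|\blam\|)^{1/2}$ and $\theta=\pm1/\sigma$. Since $|\theta|\leq1$, we
have $e^\theta-1-\theta\leq\theta^2$, and so
$\E e^{\theta(X_l-\lambda_l)}\leq e^{\lambda_l\theta^2}\leq e$. Adding the two
signs gives $\E e^{|X_l-\lambda_l|/\sigma}\leq2e$. As $u^s\leq s^se^u$ for
$u\geq0$, it follows that $\E|X_l-\lambda_l|^s\leq2e\,s^s\sigma^s$. Finally,
$\|\mathbf{X}-\blam\|^s\leq L^s\sum_l|X_l-\lambda_l|^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rv}}\label{sec:rvproof}

\begin{proof}
Part (a) is part (b) with $\Cz=\{\mathbf{0}\}$ and
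$(\alpha_0,b_0,\nu_0)=(\alpha,b,\nu)$, so we prove (b). Fix
$s\in(\alpha_0,2\alpha)$. Lemma \ref{lem:moment}, applied conditionally on
$\cW_1$, and \eqref{eq:moments} give
\[
\E\|\cD_1-\cW_1\|^s\leq C\,\E(1+\|\cW_1\|)^{s/2}<\infty.
\]
Write $\mathbf{X}_t=\cD_1/b_0(t)$ and $\mathbf{Y}_t=\cW_1/b_0(t)$. Since
$b_0^s\in\RV_{s/\alpha_0}$ and $s/\alpha_0>1$, Markov's inequality shows that for
every $\varepsilon>0$,
\begin{equation}\label{eq:negligible}
t\,\Prob(\|\mathbf{X}_t-\mathbf{Y}_t\|>\varepsilon)
\leq\frac{t}{\varepsilon^sb_0(t)^s}\,\E\|\cD_1-\cW_1\|^s\to0.
\end{equation}

Let $f$ be a uniformly continuous test function with modulus of continuity
$\Delta_f$. Choose $\delta>0$ so that $f(\mathbf{x})=0$ whenever
$d(\mathbf{x},\Cz)<2\delta$, and let
$F=\{\mathbf{y}:d(\mathbf{y},\Cz)\geq\delta\}$. For $\varepsilon<\delta$ and all
$\mathbf{x},\mathbf{y}\in\RL$,
\[
|f(\mathbf{x})-f(\mathbf{y})|\leq\Delta_f(\varepsilon)\,1_{\{\mathbf{y}\in F\}}
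+\|f\|_\infty\,1_{\{\|\mathbf{x}-\mathbf{y}\|>\varepsilon\}},
\]
because $f$ vanishes at both points when both indicators are zero. Substitute
$\mathbf{X}_t$ and $\mathbf{Y}_t$, take expectations, and use
\eqref{eq:negligible} to obtain
\[
\limsup_{t\to\infty}\,t\,|\E f(\mathbf{X}_t)-\E f(\mathbf{Y}_t)|
\leq\Delta_f(\varepsilon)\,\nu_0(F).
\]
The right side tends to $0$ as $\varepsilon\downarrow0$. Hence
$t\,\E f(\mathbf{X}_t)$ has the same limit as $t\,\E f(\mathbf{Y}_t)$, namely
$\int f\,d\nu_0$.
\end{proof}

\subsection{Approximation of degrees by weights}\label{sec:approx}

In this section we compare the degrees with the weights outside the set $B$ of
\eqref{eq:hubs}. Let $\bmu_i$ be the conditional mean of $\mathbf{D}_i$ given all
the weights, and let $\psi_l(x)=g_l(x)/(c_lx)-1$. Then
\begin{equation}\label{eq:average}
\frac{\mu_{il}}{\mathcal{W}_{il}}-1
=\sum_{j=1}^n\frac{W_{jl}}{T_l}\,\psi_l\Big(\frac{W_{il}W_{jl}}{T_l}\Big),
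\end{equation}
which is a weighted average of values of $\psi_l$. By (C1), the quantity
$\omega(\delta)=\max_l\sup_{0<x\leq\delta}|\psi_l(x)|$ tends to $0$ as
$\delta\downarrow0$. By \eqref{eq:moments}, we have
$M_l^r\leq\sum_iW_{il}^r=O_P(n)$ for $0<r<\alpha$, that is,
\begin{equation}\label{eq:max}
M_l=O_P(n^{1/r}),\qquad0<r<\alpha.
\end{equation}

\begin{lemma}\label{lem:hubs}
Assume (C1)--(C3). With the convention $\max\emptyset=0$,
\begin{equation}\label{eq:good}
\varepsilon_n:=\max_{i\notin B}\max_{l\in[L]}
\Big|\frac{\mu_{il}}{\mathcal{W}_{il}}-1\Big|\pto0
\qquad\text{and}\qquad\frac{|B|\log n}{k}\pto0.
\end{equation}
\end{lemma}

\begin{proof}
For $i\notin B$, every argument of $\psi_l$ in \eqref{eq:average} is at most
$1/\log n$. Hence $\varepsilon_n\leq\omega(1/\log n)$. For each $l$, the $n$
numbers $W_{il}M_l/T_l$ add up to $M_l$, so at most $M_l\log n$ of them exceed
$1/\log n$. Thus $|B|\leq(\log n)\sum_lM_l$. Now apply (C3) and \eqref{eq:max}
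with $1/\alpha<1/r<1/\alpha+\kappa$.
\end{proof}

From here to the end of Section \ref{sec:hillproof}, we use only (C2) and the fact
that $B$ is a set, determined by the weights, that satisfies \eqref{eq:good}. Fix
$s\in(\alpha,2\alpha)$, and write $x_i=R_i/b_n$ and $x_i^\star=R_i^\star/b_n$.

\begin{lemma}\label{lem:decomp}
For $i\notin B$ we may write $x_i=\rho_ix_i^\star+z_i$, where
$|\rho_i-1|\leq\varepsilon_n$ and
\[
\zeta_n:=\frac1k\sum_{i\notin B}|z_i|^s\pto0.
\]
\end{lemma}

\begin{proof}
Take $\rho_i=\|\bmu_i\|/R_i^\star$ and $z_i=(R_i-\|\bmu_i\|)/b_n$. The triangle
inequality gives $|\rho_i-1|\leq\varepsilon_n$ and
$|z_i|\leq\|\mathbf{D}_i-\bmu_i\|/b_n$. On the event $\{\varepsilon_n\leq1\}$ we
have $\|\bmu_i\|\leq2R_i^\star$ for $i\notin B$. Lemma \ref{lem:moment}, applied
conditionally on the weights, therefore yields
\[
\E\big[\zeta_n1_{\{\varepsilon_n\leq1\}}\big]
\leq C\,\frac{n/k}{b(n/k)^s}\,\E(1+2R_1^\star)^{s/2}.
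\]
The expectation on the right is finite because $s/2<\alpha$, and the fraction
tends to $0$ because $s>\alpha$. Since $\Prob(\varepsilon_n\leq1)\to1$, the claim
follows.
\end{proof}

\subsection{Convergence of the tail empirical measure}\label{sec:tailproof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Fix $y>0$ and $0<\eta<\min(y,1)$. The number of nodes with $i\in B$ or
$|z_i|>\eta$ is at most $|B|+k\zeta_n\eta^{-s}=o_P(k)$. On the event
$\{\varepsilon_n\leq\eta\}$, every other node satisfies
$(1-\eta)x_i^\star-\eta\leq x_i\leq(1+\eta)x_i^\star+\eta$. Consequently
\[
\nu_n^\star\Big(\frac{y+\eta}{1-\eta},\infty\Big]-o_P(1)
\leq\nu_n(y,\infty]
\leq\nu_n^\star\Big(\frac{y-\eta}{1+\eta},\infty\Big]+o_P(1).
\]
Applying \eqref{eq:iid} and then letting $\eta\downarrow0$ gives
$\nu_n(y,\infty]\pto y^{-\alpha}$.
\end{proof}

In particular, for each $\eta\in(0,1)$ we have
$\nu_n(1+\eta,\infty]<1<\nu_n(1-\eta,\infty]$ with high probability, and the same
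holds for $\nu_n^\star$. It follows that
\begin{equation}\label{eq:order}
a:=R_{(k+1)}/b_n\pto1,\qquad a^\star:=R^\star_{(k+1)}/b_n\pto1.
\end{equation}

\subsection{Expansion of the Hill estimator}\label{sec:hillproof}

\begin{proof}[Proof of Theorem \ref{thm:hill}]
We work on the event that $\varepsilon_n<1$ and that $R_{(k+1)}$ and
$R^\star_{(k+1)}$ are at least $1$, which has high probability. Let
$h_i=\log_+(x_i/a)$ and $h_i^\star=\log_+(x_i^\star/a^\star)$. By \eqref{eq:defs},
\begin{equation}\label{eq:split}
H_{k,n}-H_{k,n}^\star-\Lambda_n
=\frac1k\sum_{i\notin B}(h_i-h_i^\star)-\frac1k\sum_{i\in B}h_i^\star.
\end{equation}
The function $\log_+$ is $1$-Lipschitz, and $|\log_+(cu)-\log_+u|\leq|\log c|$ for
$c>0$ and $u\geq0$. Lemma \ref{lem:decomp} therefore gives
\[
|h_i-h_i^\star|\leq|\log(\rho_ia^\star/a)|+|z_i|/a,\qquad i\notin B.
\]
At most $k$ of the $h_i$ and at most $k$ of the $h_i^\star$ are nonzero. Summing
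over these indices only, and using H\"older's inequality with exponent $s>1$, we
find that
\[
\frac1k\sum_{i\notin B}|h_i-h_i^\star|
\leq2\max_{i\notin B}|\log(\rho_ia^\star/a)|+\frac{2\zeta_n^{1/s}}{a}\pto0.
\]
Next, $\sum_iR_i^\star=O_P(n)$, so that $\max_ih_i^\star=O_P(\log n)$. The last
term of \eqref{eq:split} is then $o_P(1)$ by \eqref{eq:good}. Together with
\eqref{eq:iid}, this proves \eqref{eq:expansion}.

Now suppose that $g_l(x)\leq K(1+x)^m$ on the multigraph layers. Taking $K\geq1$,
the bound holds on all layers. Since $W_{il}W_{jl}/T_l\leq T_l=O_P(n)$, the
conditional mean of $\sum_{i,l}D_{il}$ is $O_P(n^{m+2})$. By Markov's inequality,
$\max_iR_i\leq\sum_{i,l}D_{il}=O_P(n^{m+2})$. Hence
$\Lambda_n\leq(|B|/k)\,O_P(\log n)\pto0$, again by \eqref{eq:good}.
\end{proof}

\subsection{Removal of condition (C3)}\label{sec:freeproof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
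It suffices to verify \eqref{eq:good} with the empty set in place of $B$. The
preceding proofs then apply to every intermediate sequence, with $\Lambda_n=0$.
Note that $T_l/n\pto\E W_{1l}\in(0,\infty)$.

If $\alpha>2$, then \eqref{eq:max} with $r>2$ gives $M_l^2/T_l\pto0$. By
\eqref{eq:average}, we have $\varepsilon_n\leq\omega(\max_lM_l^2/T_l)\pto0$.

In the other case, every $|\psi_l|$ is bounded by a constant $K$. This is assumed
for $l\in\mathcal{L}_1$, and it follows from (C1) and $g_l\leq1$ for
$l\in\mathcal{L}_2$. We truncate the weights, as is customary for these graphs
\cite{BJR}. Splitting \eqref{eq:average} according to whether $W_{jl}\leq u$ gives
\[
\max_{i\in[n]}\Big|\frac{\mu_{il}}{\mathcal{W}_{il}}-1\Big|
\leq\omega\Big(\frac{uM_l}{T_l}\Big)
+\frac{K}{T_l}\sum_{j=1}^nW_{jl}1_{\{W_{jl}>u\}}
\pto K\,\frac{\E[W_{1l}1_{\{W_{1l}>u\}}]}{\E W_{1l}},
\]
by \eqref{eq:max} with $r>1$ and the law of large numbers. The limit tends to $0$
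as $u\to\infty$, and so $\varepsilon_n\pto0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
C.~Bhattacharjee and M.~Schulte (2022).
Large degrees in scale-free inhomogeneous random graphs.
\emph{Ann. Appl. Probab.} \textbf{32} 696--720.

\bibitem{BJR}
B.~Bollob\'as, S.~Janson and O.~Riordan (2007).
The phase transition in inhomogeneous random graphs.
\emph{Random Structures Algorithms} \textbf{31} 3--122.

\bibitem{BDM}
T.~Britton, M.~Deijfen and A.~Martin-L\"of (2006).
Generating simple random graphs with prescribed degree distribution.
\emph{J. Stat. Phys.} \textbf{124} 1377--1397.

\bibitem{CL}
F.~Chung and L.~Lu (2002).
The average distances in random graphs with given expected degrees.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{99} 15879--15882.

\bibitem{CWC}
D.~Cirkovic, T.~Wang and D.~B.~H.~Cline (2024).
Emergence of multivariate extremes in multilayer inhomogeneous random graphs.
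arXiv:2403.02220. Journal version: \emph{Stochastic Process. Appl.} (2025),
article 104762.

\bibitem{CWC2}
D.~Cirkovic, T.~Wang and D.~B.~H.~Cline (2024).
On tail inference in scale-free inhomogeneous random graphs.
arXiv:2410.22703.

\bibitem{Hill}
B.~M.~Hill (1975).
A simple general approach to inference about the tail of a distribution.
\emph{Ann. Statist.} \textbf{3} 1163--1174.

\bibitem{LRR}
F.~Lindskog, S.~I.~Resnick and J.~Roy (2014).
Regularly varying measures on metric spaces: hidden regular variation and hidden
jumps. \emph{Probab. Surv.} \textbf{11} 270--314.

\bibitem{Mason}
D.~M.~Mason (1982).
Laws of large numbers for sums of extreme values.
\emph{Ann. Probab.} \textbf{10} 754--764.

\bibitem{NR}
I.~Norros and H.~Reittu (2006).
On a conditionally Poissonian graph process.
\emph{Adv. in Appl. Probab.} \textbf{38} 59--75.

\bibitem{Pere}
J.~Pere, B.~Avelin, V.~Garino, P.~Ilmonen and L.~Viitasaari (2023).
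On the impact of approximation errors on extreme quantile estimation with
applications to functional data analysis. arXiv:2307.03581.

\bibitem{Resnick}
S.~I.~Resnick (2007).
\emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}.
Springer, New York.

\bibitem{RBZ}
C.-H.~Rhee, J.~Blanchet and B.~Zwart (2019).
Sample path large deviations for L\'evy processes and random walks with regularly
varying increments. \emph{Ann. Probab.} \textbf{47} 3551--3605.

\bibitem{voitalov}
I.~Voitalov, P.~van der Hoorn, R.~van der Hofstad and D.~Krioukov (2019).
Scale-free networks well done. \emph{Phys. Rev. Research} \textbf{1} 033034.

\bibitem{Wang}
T.~Wang (2026).
Automatic threshold selection leaves finite-degree bias in network power-law fits.
arXiv:2611.16817.

\bibitem{WY}
T.~Wang and W.~Yang (2026).
Pooling mobility obscures epidemic invasion routes. arXiv:2608.25766.

\end{thebibliography}

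\end{document}
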